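\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\col}{\operatorname{col}}

\title{Knotting of Random Two-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the four-dimensional Frisch--Wasserman--Delbr\"uck conjecture for
Gaussian triangulated spheres conditioned to be self-avoiding. With
probability exponentially close to one, such a sphere contains any given
2-knot as a summand a number of times proportional to its size.
\end{abstract}

\maketitle

\section{Introduction}

In the early 1960's Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{De}
conjectured that a long ring polymer is almost certainly knotted. Sumners and
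Whittington \cite{SW} and Pippenger \cite{P} proved this for polygons in the
cubic lattice. By Kesten's pattern theorem \cite{Ke} a typical polygon
contains a small knotted arc, and nothing that the polygon does elsewhere can
untie it. In fact every knot occurs as a summand linearly many times
\cite{SSW1}. The conjecture was later established for Gaussian and equilateral
polygons (\cite{DPS}, \cite{Di}) and in several combinatorial models
(\cite{C}, \cite{EHLN}, \cite{EH}).

The same question can be asked about 2-spheres in four-space. It was taken up
by Soteros, Sumners and Whittington \cite{SSW2}, who proved that large lattice
spheres are almost all knotted when they are confined to a tube of fixed
cross-section in $\Z^4$. See also \cite{ASSW} and the survey \cite{E}. A tube
makes the model essentially one-dimensional. To our knowledge the conjecture
has not been proved for any model of unconfined self-avoiding spheres.

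In this paper we prove it for the two-dimensional counterpart of the Gaussian
polygon. This is the triangulated random surface of \cite{ADF}, \cite{Da} and
\cite{KKM}, in which the triangulation of the sphere is random and each edge
is a Gaussian spring. We condition the surface to be embedded and locally
flat. For every 2-knot $K$ we show that, outside of an event of exponentially
small probability, a sphere with $n$ vertices has at least a constant times
$n$ summands equal to $K$. Along the way we show that the free energy of the
model exists. Our proof uses the continuum, and it does not settle the
question for unconfined spheres made of unit squares in $\Z^4$.

There is a basic difference from the classical case. A Gaussian polygon in
$\R^3$ is embedded with probability one, so its edges remain nearly
independent. Surfaces in $\R^4$ meet in points that survive perturbation.
Self-avoidance is therefore a constraint that couples all of the triangles,
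and it might favor spheres so crowded that there is no place to tie a small
knot. We show that the constraint has the opposite effect. A set of triangles
of positive measure always contains two that cross. This makes crowding
so costly that a typical sphere has empty space next to a positive proportion
of its triangles.

Section 2 defines the model, proves the estimate on crowding, and uses it to
join two spheres at small cost. In Section 3 we fill the empty spaces with
knotted disks. The counting there follows the pattern theorems of Kesten
\cite{Ke} and Madras \cite{M}. We finish with the example of the spun trefoil,
which shows that each fixed knot type is exponentially rare.

\section{Self-Avoiding Spheres}

We work in the piecewise linear category. A 2-knot is a locally flat 2-sphere
in $\R^4$, up to ambient isotopy. A triangulated sphere is locally flat when
the link of each vertex is unknotted in a small 3-sphere about that vertex.
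Points of $\R^4$ are in general position if any five or fewer of them are
affinely independent. The letters $c$ and $C$ denote positive constants that
do not depend on the number of vertices, and they may change from line to line.

\subsection{The Gaussian Model}
Let $\mathcal{T}_n$ be the set of simplicial complexes with vertex set
$\{1,\dots,n\}$ that are homeomorphic to $S^2$. Each has $3n-6$ edges and
$2n-4$ triangles. By Tutte's enumeration \cite{T} they fall into at most
$10^n$ isomorphism classes, so $|\mathcal{T}_n|\le 10^n n!$.

A complex $T\in\mathcal{T}_n$ and a point $x\in(\R^4)^n$ determine a map
$T\rightarrow\R^4$ that is linear on each simplex. When the $x_i$ are in
general position, this map is an embedding if and only if triangles with no
common vertex have disjoint images.

\begin{definition}
A {\em sphere with $n$ vertices} is a pair $\Sigma=(T,x)$, with $x$ in general
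position, for which the map is a locally flat embedding. Its {\em energy} is
\[ H=\sum_{ij}|x_i-x_j|^2,\]
summed over the edges of $T$. The {\em mass} of a translation invariant set
$\mathcal{A}$ of spheres is
\[ \mu_n(\mathcal{A})=\frac{1}{n!}\sum_{T\in\mathcal{T}_n}
\int_{x_1\in[0,1)^4}\mathbf{1}_{\mathcal{A}}(T,x)\,e^{-H}\,dx .\]
We write $Z_n$ for the total mass and $P_n=\mu_n/Z_n$.
\end{definition}

We also write $\Sigma$ for the image in $\R^4$. The mass is invariant under
rotations and under relabeling of the vertices. Multiplying $H$ by a constant
only rescales the spheres, so nothing is lost by this normalization.

Keeping only the edges of a spanning tree in the integral gives
$Z_n\le 10^n\pi^{2n}$. In the same way,
\begin{equation}\label{energy}
\mu_n(H>E_0n)\le e^{-E_0n/2}\,10^n(2\pi)^{2n}.
\end{equation}

A finite complex that is linearly embedded in $\R^4$ is a subcomplex of a
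linear triangulation of $\R^4$ (see \cite{B}, Section I.2). A small motion of
its vertices therefore extends to an ambient isotopy supported in the stars of
the vertices that move. We refer to this as {\em stability}. In particular,
local flatness and knot type are constant along any path of linear embeddings.

\subsection{Tubes}
Fix an equilateral triangle $w_0w_1w_2$ centered at the origin of $\R^3$. For
$m\ge 6$ and $1\le i\le m$, put vertex $i$ at $(w_{i \bmod 3},h_i)$, where
\[ h_i=\min\bigl(\max(i-3,0),\,m-5\bigr).\]
Take the triangles $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ for $1\le i\le m-3$,
together with the bottom $\{1,2,3\}$ and the top $\{m-2,m-1,m\}$. They
triangulate the boundary of a triangular prism of height $m-5$. We call this
unknotted sphere the {\em standard tube} $\Theta_m$.

Up to translation, only finitely many pairs of triangles at distance at most
one occur in the standard tubes. Hence there is a $c_0>0$, independent of $m$,
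so that $\Theta_m$ stays embedded when each vertex is moved by at most $c_0$.
By stability it stays locally flat and unknotted, and its energy is at most
$Cm$. A triangulated sphere with $m$ vertices has at most $12m$ automorphisms,
so at least $m!/12m$ elements of $\mathcal{T}_m$ are isomorphic to $\Theta_m$.
It follows that for $n\ge 6$,
\begin{equation}\label{bounds}
c^n\le\mu_n(\Sigma\text{ is unknotted})\le Z_n\le C^n .
\end{equation}

Tubes will be attached to other spheres as follows.

\begin{lemma}\label{join}
Let $\Sigma$ and $\Theta$ be disjoint spheres whose vertices, taken together,
are in general position. Let $\tau\subset\Sigma$ and $\sigma\subset\Theta$ be
triangles so that $\conv(\tau\cup\sigma)$ meets $\Sigma\cup\Theta$ only in
$\tau\cup\sigma$. Then $\tau$ and $\sigma$ can be replaced by an annulus in
$\conv(\tau\cup\sigma)$, with no new vertices, so that the result is a locally
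flat embedded sphere.
\end{lemma}

\proof
Label the vertices of $\tau$ by $a_1,a_2,a_3$ and those of $\sigma$ by
$b_1,b_2,b_3$. The annulus consists of the six triangles $a_ia_jb_k$ and
$a_kb_ib_j$ with $\{i,j,k\}=\{1,2,3\}$. Together with $\tau$ and $\sigma$ they
form an octahedron, which is embedded unless some $a_ia_jb_k$ meets
$a_kb_ib_j$. Six points in general position in $\R^4$ satisfy just one affine
dependence up to scale. Thus they have just one partition into two sets whose
convex hulls meet. If one of these sets has the form $\{a_i,a_j,b\}$, label
$\sigma$ so that $b\ne b_k$. The octahedron is then embedded, and so is the
new sphere.

In the link of $a_1$ the edge $a_2a_3$ is replaced by the path $a_2b_3b_2a_3$.
The directions from $a_1$ to these four vertices are linearly independent.
They span a spherical tetrahedron that meets the old link only in the edge
$a_2a_3$. The new link is obtained by pushing that edge across two faces of
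the tetrahedron, so it is unknotted. The other five vertices are treated in
the same way.
\qed

\subsection{Free Sets}
We need to know that many random triangles in a bounded region are very
unlikely to be pairwise disjoint. The method is to cover all of the disjoint
families by a few small sets, as Kleitman and Winston \cite{KW} did for
independent sets in graphs. Here compactness is enough.

Let $I$ be a compact interval, possibly a point, and let
$R\subset I\times\R^k\times\R^k$ be open. A set $F\subset\R^k$ is {\em free}
for $\rho\in I$ if $(\rho,\xi,\xi')\notin R$ for all $\xi,\xi'\in F$. We say
that $R$ is {\em unavoidable} if for almost every $\xi_0\in\R^k$ there are a
neighborhood $V$ of $\xi_0$, a vector $\zeta$, and a $t_0>0$ so that
\[ (\rho,\xi,\xi+t\zeta)\in R \quad\text{for all }\rho\in I,\ \xi\in V,\
0<t<t_0 .\]

\begin{lemma}\label{cover}
Suppose that $R$ is unavoidable, $Q\subset\R^k$ is compact, and $\eta>0$.
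There are finitely many open sets of volume less than $\eta$ so that every
subset of $Q$ that is free for some $\rho\in I$ lies in one of them.
\end{lemma}

\proof
Since $R$ is open, the closure of a free set is free. A closed free set $F$
has measure zero. Otherwise $F\cap V$ has positive measure for one of the
neighborhoods $V$ above. A set of positive measure meets all of its
sufficiently small translates, so there are $\xi\in F\cap V$ and $0<t<t_0$
with $\xi+t\zeta\in F$. This contradicts freeness.

The nonempty closed subsets of $Q$ form a compact space in the Hausdorff
metric. As $R$ is open and $I$ is compact, those that are free for some $\rho$
form a closed subspace. Each such $F$ lies in an open set of volume less than
$\eta$, and this open set contains all closed sets near $F$. Pass to a finite
subcover.
\qed

We apply this to two relations. The first has no parameter. Regard a point of
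$\R^{12}$ as an ordered triangle in $\R^4$. Let $R_1$ consist of the pairs of
nondegenerate triangles that meet transversely at a point interior to both.
This is an open set.

\begin{lemma}\label{first} The relation $R_1$ is unavoidable.
\end{lemma}

\proof
Let $\xi_0$ be nondegenerate. Choose vectors $\zeta_1,\zeta_2,\zeta_3$ that
have sum zero and span its normal plane. Let $\xi$ be near $\xi_0$, and let
$\pi$ be orthogonal projection onto the normal plane of $\xi$. The points
$\pi(\zeta_i)$ span a nondegenerate triangle that contains the origin, with
barycentric coordinates $\lambda_i$ near $1/3$. For every $t>0$ the plane of
$\xi+t\zeta$ is therefore transverse to the plane of $\xi$, and meets it at
$\sum\lambda_i(\xi_i+t\zeta_i)$. This point is interior to $\xi+t\zeta$. It is
within $O(t)$ of $\sum\lambda_i\xi_i$, so for small $t$ it is interior to
$\xi$ as well.
\qed

The second relation is for triangles that have a vertex at one of two fixed
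points. Write points of $\R^4$ as $(y,h)\in\R^3\times\R$, and regard a point
of $\R^8$ as a segment $vv'$. If $y(v)$ and $y(v')$ are linearly independent,
the directions of $y$ along the segment trace out an arc of a great circle in
$S^2$. Let $I=[0,\rho_0]$. A triple $(\rho,vv',ww')$ belongs to $R_2$ if both
arcs are defined, they cross transversely at a point interior to both, and the
points $p\in vv'$ and $p'\in ww'$ over the crossing satisfy
\begin{equation}\label{slopes}
\frac{h(p')}{|y(p')|}<\frac{h(p)}{|y(p)|},\qquad
\frac{h(p')-\rho}{|y(p')|}<\frac{h(p)-\rho}{|y(p)|}.
\end{equation}
This is also an open set.

\begin{lemma}\label{second}
The relation $R_2$ is unavoidable. Let $a=(0,0)$ and $b=(0,\rho)$ with
$\rho>0$. If $(\rho,vv',ww')\in R_2$, then the triangles $avv'$ and $bww'$
meet.
\end{lemma}

\proof
The points $a,b,p,p'$ lie in a half-plane with coordinates $|y|$ and $h$. By
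(\ref{slopes}), the line $ap$ has $b$ above it and $p'$ below it, and the line
$bp'$ has $a$ below it and $p$ above it. Thus the segments $ap$ and $bp'$
cross. This proves the second statement.

For almost every segment $\xi_0$ the $y$-coordinates of its ends span a plane.
Let $\nu\in\R^3$ be a unit normal to that plane, and put
$\zeta=((\nu,-A),(-\nu,-A))$. Let $\xi=vv'$ be near $\xi_0$ and let
$ww'=\xi+t\zeta$. The segment $y(w)y(w')$ crosses the span of $y(v)$ and
$y(v')$ transversely, at a parameter $\lambda$ that is near $1/2$ and does not
depend on $t$. So for small $t$ the arcs cross transversely at an interior
point. Put $p_0=(1-\lambda)v+\lambda v'$. Then
\[ p'=p_0+t\bigl((1-2\lambda)\nu,-A\bigr),\qquad p=p_0+O(t).\]
Hence $|y(p')|=|y(p)|+O(t)$ and $h(p')=h(p)-At+O(t)$, with constants that do
not depend on $A$. If $A$ is large, then (\ref{slopes}) holds for all
$\rho\in I$ and all small $t>0$.
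\qed

By transversality, neither relation ever relates a point to itself.

\subsection{Rooms}
Let $0<r<1$. A 4-simplex is {\em $r$-thick} if it has diameter at most $1/r$
and contains a ball of radius $r$.

\begin{definition}
An {\em $r$-room} for a triangle $\tau$ of $\Sigma$ is an $r$-thick 4-simplex
$\Delta$ that has $\tau$ as a face and satisfies $\Delta\cap\Sigma=\tau$.
\end{definition}

\begin{proposition}\label{rooms}
For every $\beta>0$ there are $r,\delta>0$ so that, for all large $n$, the
spheres in which fewer than $\delta n$ triangles have an $r$-room have mass at
most $\beta^n$.
\end{proposition}

\proof
By (\ref{energy}) we can choose $E_0$ so that the spheres with $H>E_0n$ have
mass at most $\beta^n/2$. Given one of the other spheres, define $z_i\in\Z^4$
by $x_i\in z_i+[0,1)^4$. Then $z_1=0$, and with $E=2E_0+24$ we have
\begin{equation}\label{coarse}
\sum_{ij}|z_i-z_j|^2\le En .
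\end{equation}
Summing along a spanning tree shows that for each $T$ the number of such $z$
is at most $e^{En}\bigl(\sum_{w\in\Z^4}e^{-|w|^2}\bigr)^n$.

Fix $T$ and $z$ satisfying (\ref{coarse}), and let the $x_i$ be independent
and uniformly distributed in the cubes $z_i+[0,1)^4$. Call $x$ {\em bad} if it
defines an embedding in which fewer than $\delta n$ triangles have an
$r$-room. Since $e^{-H}\le1$ and $|\mathcal{T}_n|\le10^nn!$, it is enough to
prove the following. For each $0<\alpha<1$ there are $r$ and $\delta$ so that
$x$ is bad with probability at most $\alpha^n$ for large $n$, uniformly in $T$
and $z$.

Choose a maximal family of triangles of $T$ no two of which share a vertex.
The argument depends on whether it has more than $\kappa n$ members, where
$\kappa\le1/200$ is chosen below. Notice that for any $L$, at most $En/L^2$
edges have $|z_i-z_j|>L$. We call these edges {\em $L$-long}.

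{\em Few disjoint triangles.} Suppose that the family has at most $\kappa n$
members. Their vertices form a set $S$ of size $s\le3\kappa n$ that meets
every triangle. Call an edge {\em outer} if it misses $S$. By planarity at
most $3s$ edges have both ends in $S$, so at most $6s$ triangles have more
than one vertex in $S$. Each of the other triangles has one outer edge.
Therefore there are at least $n-2-3s$ outer edges.

If $v\notin S$, then of any two consecutive neighbors of $v$ at least one is
in $S$. So $v$ has at least as many neighbors in $S$ as it has outer edges.
Let $B$ be the set of vertices outside $S$ with three or more neighbors in
$S$, and let $e$ be the number of edges from $B$ to $S$. These edges form a
bipartite planar graph, so
\[ 3|B|\le e\le 2(|B|+s),\]
and $e\le6s$. Thus at least $n-2-9s$ outer edges miss $B$. They form a graph
of maximum degree two, so a third of them can be chosen pairwise disjoint.
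Take $L^2=200E$, and discard a chosen edge if either of the two triangles on
it has an $L$-long side. At most $n/100$ are discarded, and for large $n$ at
least $n/4$ remain.

A remaining edge $vv'$ lies in two triangles $avv'$ and $bvv'$, where $a$ and
$b$ are distinct vertices of $S$. Join $a$ to $b$ by an arc across these two
triangles. The arcs have disjoint interiors, so by planarity at most
$3s\le9\kappa n$ different pairs $\{a,b\}$ occur.

Condition on the positions of the vertices in $S$. For each pair that occurs
choose an isometry taking $x_a$ to $(0,0)$ and $x_b$ to $(0,\rho)$. Almost
surely $0<\rho\le 2L+4$. The isometry takes the edges belonging to the pair to
points of a compact set $Q\subset\R^8$ that depends only on $L$. If $x$
defines an embedding, then by Lemma \ref{second} these points form a set that
is free for $\rho$, with respect to $R_2$. Apply Lemma \ref{cover} with
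$\eta=(\alpha/2)^4$, and let $J$ be the number of open sets it provides. There
are at most $J^{9\kappa n}$ ways to choose one open set for each pair. The
positions of the edges are independent and have density at most one. Hence
$x$ defines an embedding with probability at most
\[ J^{9\kappa n}\eta^{n/4}.\]
As $J$ does not depend on $\kappa$, we can fix $\kappa$ so that
$J^{9\kappa}\le2$. The probability is then at most $\alpha^n$.

{\em Many triangles at few sites.} Suppose from now on that the family has
more than $\kappa n$ members. Change $L$ so that $L^2=2E/\kappa$. At least
$\kappa n/2$ members have no $L$-long side, and we keep only those. The {\em
site} of such a triangle is the point $z_i$, where $i$ is its least vertex.
The triangle lies within $L+2$ of its site.

If $x$ defines an embedding, the triangles at any one site form a free set for
$R_1$. After the site is translated to the origin they lie in a fixed compact
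subset of $\R^{12}$. Apply Lemmas \ref{cover} and \ref{first} with
$\eta=(\alpha/2)^{2/\kappa}$ to get $J'$ open sets, and fix $\gamma>0$ with
$(J')^{\gamma}\le2$. If there are at most $\gamma n$ sites, then as before $x$
defines an embedding with probability at most
$(J')^{\gamma n}\eta^{\kappa n/2}\le\alpha^n$.

{\em Many sites.} Suppose finally that there are more than $\gamma n$ sites,
and keep one triangle at each. For such a triangle $\tau$, let $U(\tau)$ be
the set of vertices of all triangles $\sigma$ of $T$ for which
$\conv\{z_i: i\in\sigma\}$ comes within $L+6$ of the site of $\tau$. It
contains the vertices of $\tau$ and their neighbors, so it has at least five
elements. Any triangle of $T$ with a vertex outside $U(\tau)$ has its image at
distance more than one from the image of $\tau$.

At most $C(1+\ell^2)$ lattice points lie within $L+6$ of a triangle of
diameter $\ell$. The sites are distinct, so (\ref{coarse}) gives
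$\sum_\tau|U(\tau)|\le Cn$. Hence there is a constant $d$ so that at least
$\gamma n/2$ of our triangles have $|U(\tau)|\le d$. Join two of these when
one has a vertex in the set $U$ of the other. The resulting graph has average
degree at most $2d$. By Tur\'an's theorem there are triangles
$\tau_1,\dots,\tau_k$, with $k\ge\gamma n/(4d+2)$, so that $\tau_j$ has no
vertex in $U(\tau_i)$ for $j\ne i$.

Call $\tau_i$ {\em $\omega$-clear} if each vertex $u$ of $\tau_i$ is at
distance at least $\omega$ from the affine span of every four vertices of
$U(\tau_i)-\{u\}$. Condition on the positions of the vertices that are in none
of the $\tau_i$. The $k$ events that $\tau_i$ fails to be $\omega$-clear are
then independent, and each has probability at most $Cd^4\omega$. The
probability that half of them or more occur is at most
$2^k(Cd^4\omega)^{k/2}$. Fix $\omega<1$ so small that this is at most
$\alpha^n$, and put $\delta=\gamma/(8d+4)$.

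It remains to show that if $x$ is an embedding in general position, then an
$\omega$-clear triangle $\tau$ has an $r$-room, where $r$ depends only on
$\omega$, $d$ and $L$. Let $\mathcal{H}$ be the set of hyperplanes that are
spanned by four vertices of $U(\tau)$ and do not contain $\tau$. Each of them
is at distance at least $\omega$ from some vertex of $\tau$. So the points of
$\tau$ within $\omega'$ of it make up a proportion at most $C\omega'/\omega$
of the area of $\tau$. Taking $\omega'$ to be a small multiple of
$\omega/d^4$, we find an interior point $o$ of $\tau$ so that the ball $B_o$
of radius $\omega'$ about $o$ misses every hyperplane in $\mathcal{H}$. We
claim that
\begin{equation}\label{empty}
\conv(\tau\cup B_o)\cap\Sigma=\tau .
\end{equation}

We need only consider triangles $\sigma\ne\tau$ with all vertices in
$U(\tau)$. Since $\sigma$ is a polyhedron that misses the relative interior of
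$\tau$, there is an affine function $f_0$ with $f_0\ge0$ on $\tau$, $f_0\le0$
on $\sigma$, and $f_0(o)>0$ (\cite{R}, Theorem 20.2). Consider the cone of
affine functions $f$ such that, for $u\in U(\tau)$, we have $f(x_u)\ge0$
whenever $f_0(x_u)\ge0$ and $f(x_u)\le0$ whenever $f_0(x_u)\le0$. This is a
polyhedral cone in a five-dimensional space. It contains no line, because
$U(\tau)$ spans $\R^4$ affinely. Therefore $f_0$ is a sum of extreme vectors,
each of which vanishes at four vertices of $U(\tau)$. One of them, say $f$,
has $f(o)>0$. Its zero set belongs to $\mathcal{H}$, so $f>0$ on $B_o$. Since
$f\ge0$ on $\tau$ and $f\le0$ on $\sigma$, any point of $\sigma$ in
$\conv(\tau\cup B_o)$ lies in $\tau$. This proves (\ref{empty}).

Let $\nu_1,\nu_2$ be orthonormal vectors normal to $\tau$, and let $\Delta$ be
spanned by $\tau$ and the points $o+\frac12\omega'\nu_i$. By (\ref{empty}) it
meets $\Sigma$ in $\tau$. The altitudes of $\tau$ are at least $\omega$, so
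the volume of $\Delta$ is bounded below, and its diameter is at most $2L+6$.
Thus $\Delta$ is $r$-thick for a suitable $r$.
\qed

\subsection{Free Energy}
The growth rate of lattice polygons is obtained by joining two of them at
extreme points \cite{H}. We have no control over a sphere near its extreme
points. Instead we allow the two spheres to interpenetrate, and connect a room
of one to a room of the other by a thin tube.

\begin{lemma}\label{concat}
There is an $n_0$ with the following property. If $n,n'\ge n_0$ and
$N=n+n'+m$, where $m=\lceil N^{2/3}\rceil$, then
\[ \log Z_N\ge\log Z_n+\log Z_{n'}-N^{3/4}.\]
\end{lemma}

\proof
By (\ref{energy}), (\ref{bounds}) and Proposition \ref{rooms}, there are $r$
and $E_0$ so that for large $n$ at least half of $Z_n$ comes from spheres that
have an $r$-room and satisfy $H\le E_0n$. Let $\Delta$ be an $r$-room for
$\tau$, and let $p$ be the center of a ball of radius $r$ in $\Delta$. Say
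that the room {\em faces up} if $h\le h(p)-r/2$ on $\tau$, and {\em faces
down} if $h\ge h(p)+r/2$ on $\tau$. The room faces up whenever the inner unit
normal of a facet containing $\tau$ is within $r^2/2$ of $(0,1)$. By rotation
invariance, the spheres with $H\le E_0n$ and a room facing up have mass at
least $cZ_n$. The same is true for rooms facing down.

Let $\Sigma$ be such a sphere with $n$ vertices and a room $(\Delta,\tau,p)$
facing up. Let $\Sigma'$ be one with $n'$ vertices and a room
$(\Delta',\tau',p')$ facing down. Translate them so that $p=0$ and $p'=t$,
where
\[ t\in[0,m]^3\times[m,2m].\]
By the energy bound, $\Sigma\cup\Delta$ and $\Sigma'\cup\Delta'$ can each be
covered by $CN$ unit cubes. The set of $t$ for which they meet has volume at
most $CN^2$, while $m^4\ge N^{8/3}$. So for a set of $t$ of volume at least
$m^4/2$ they are disjoint. Fix such a $t$.

For any one triangle, the points $w$ of the unit ball for which the line
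$w+\R t$ passes within $N^{-2}$ of the triangle lie within $N^{-2}$ of a
hyperplane. They have volume at most $CN^{-2}$. There are fewer than $2N$
triangles, so for large $N$ there is a $w$ with $|w|\le r/8$ whose line stays
at distance more than $N^{-2}$ from $\Sigma\cup\Sigma'$. Apply the affine map
\[ (y,h)\mapsto w+N^{-3}(y,0)+\frac{h}{m-5}\,t \]
to $\Theta_m$, and then move each vertex by at most $N^{-4}$. Call the result
$\Theta$. The inverse of the affine map has Lipschitz constant at most $CN^3$,
so this amounts to moving the vertices of $\Theta_m$ by at most $C/N\le c_0$.
Thus $\Theta$ is a locally flat embedded sphere of energy at most $Cm$. It
lies within $N^{-2}$ of the line, so it misses $\Sigma\cup\Sigma'$.

The bottom triangle $\sigma$ of $\Theta$ lies in $\Delta$. It also lies in a
hyperplane that is the graph of an affine function of $y$ with gradient
$O(1/N)$. Up to an error of $O(N^{-3})$, every other vertex of $\Theta$ is at
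least one unit higher than $w$, and its horizontal distance from $w$ is at
most $\sqrt3$ times its height above $w$. For large $N$ these vertices are
strictly above the hyperplane. The triangle $\tau$ is at least $3r/8$ lower
than $w$ and at bounded distance from it, so $\tau$ is strictly below the
hyperplane. Therefore $\conv(\tau\cup\sigma)$, which lies in $\Delta$, meets
$\Sigma\cup\Theta$ only in $\tau\cup\sigma$. The same holds for $\tau'$ and
the top of $\Theta$, inside $\Delta'$. For almost all choices the vertices are
in general position, and two applications of Lemma \ref{join} produce a sphere
with $N$ vertices. Its energy is at most $H(\Sigma)+H(\Sigma')+Cm$.

Label the vertices of $\Sigma$ first, then those of $\Sigma'$, then those of
$\Theta$. The triangulations of $\Sigma$ and $\Sigma'$ can be read off from
the result. Let $\mathcal{A}$ be the set of spheres whose edge graph, with the
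last $m$ vertices deleted, has the two components $\{1,\dots,n\}$ and
$\{n+1,\dots,n+n'\}$. Integrating over $\Theta$, $t$, $\Sigma'$ and $\Sigma$
gives
\[ \mu_N(\mathcal{A})\ge\frac{n!\,n'!}{N!}\,cZ_nZ_{n'}
\,(cN^{-16})^m e^{-Cm}.\]
At most $2N^m n!\,n'!$ of the $N!$ relabelings of a given sphere lie in
$\mathcal{A}$, so
\[ \mu_N(\mathcal{A})\le\frac{2N^m n!\,n'!}{N!}\,Z_N .\]
The lemma follows, since $Cm\log N\le N^{3/4}$ for large $N$.
\qed

\begin{theorem}\label{limit}
The limit $\lambda=\lim Z_n^{1/n}$ exists, and $0<\lambda<\infty$.
\end{theorem}

\proof
Put $f(n)=\log Z_n$. By (\ref{bounds}), $|f(n)|\le Cn$, so
$\Lambda=\limsup f(n)/n$ is finite. Fix $\epsilon>0$ and a large $k$ with
$f(k)>(\Lambda-\epsilon)k$. It is enough to show that for all $N\ge k^{6/5}$,
\begin{equation}\label{induct}
f(N)\ge(\Lambda-2\epsilon)N+10N^{3/4}.
\end{equation}

If $N\le3k^{6/5}$, apply Lemma \ref{concat} with $n'=k$ repeatedly, until
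fewer than $3k$ vertices are left. Each application uses $k+O(k^{4/5})$
vertices and contributes at least $f(k)-O(k^{9/10})$. What is left contributes
$O(k)$. Hence $f(N)/N\ge f(k)/k-o(1)$ as $k\rightarrow\infty$, which gives
(\ref{induct}).

If $N>3k^{6/5}$, apply Lemma \ref{concat} with $|n-n'|\le1$. Then
$n,n'\ge k^{6/5}$ and $n^{3/4}+(n')^{3/4}\ge1.15\,N^{3/4}$. By induction,
\[ f(N)\ge(\Lambda-2\epsilon)(N-m)+11.5\,N^{3/4}-N^{3/4}.\]
This gives (\ref{induct}) because $m=O(N^{2/3})$.
\qed

\section{Plugs and Knotting}

We now build a knotted disk that fits in any room, and show that spheres with
few copies of it are rare. Let $K$ be a 2-knot. Replace $K$ by the connected
sum of $K$, its reverse, and the mirror images of both. This keeps the
original knot as a summand and allows us to ignore orientations.

Fix a 4-simplex $\Delta_0$ and a triangular face $\tau_0$. Take the cone over
$\partial\tau_0$ from the barycenter of $\Delta_0$, and tie $K$ in it inside a
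small ball near the barycenter. The resulting disk $D_0$ meets
$\partial\Delta_0$ in $\partial D_0=\partial\tau_0$. It has a triangulation in
which $\partial\tau_0$ is not subdivided. To see this, cut off a collar made
of three planar trapezoids, triangulate the rest, and then triangulate the
trapezoids without adding vertices. Let $q$ be the number of interior
vertices, and number them.

For $\xi\in(\operatorname{int}\Delta_0)^q$, let $D_0(\xi)$ be the result of
moving the interior vertices to the positions $\xi$. By stability, applied to
$D_0\cup\partial\Delta_0$, there is a product $Y$ of $q$ small closed balls in
$\operatorname{int}\Delta_0$ so that for $\xi\in Y$ the disk $D_0(\xi)$ is
isotopic to $D_0$ by an isotopy of $\Delta_0$ that fixes the boundary.

\begin{definition}
An {\em $r$-plug} of a sphere $\Sigma$ is a subcomplex of the form
\[ D=\varphi(D_0(\xi))=\Delta\cap\Sigma,\]
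where $\xi\in Y$ and $\varphi$ is an affine isomorphism from $\Delta_0$ onto
an $r$-thick simplex $\Delta$. We choose one such $\Delta$ for each plug and
call it the {\em simplex} of the plug.
\end{definition}

Suppose that $\Delta=\varphi(\Delta_0)$ is a room for $\tau=\varphi(\tau_0)$.
Replacing $\tau$ by the cone over its boundary is an isotopy across a
tetrahedron. Hence replacing $\tau$ by $\varphi(D_0(\xi))$ yields a locally
flat sphere of type $\Sigma\#K$. In the other direction, plugs with disjoint
simplices can be removed one at a time. A sphere with $j$ such plugs is
therefore the connected sum of some 2-knot and $j$ copies of $K$.

\begin{lemma}\label{sparse}
There is an $M$, depending only on $r$, $D_0$ and $Y$, so that in a sphere
with $n>2q+3$ vertices any set of diameter at most $1/r$ meets the simplices
of at most $M$ $r$-plugs.
\end{lemma}

\proof
We first show that distinct plugs $D_1$ and $D_2$ have disjoint interiors.
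Suppose that $\partial D_2$ meets the interior of $D_1$. An interior edge of
$D_1$ has an interior endpoint, so some vertex of $\partial D_2$ is interior
to $D_1$. The three vertices of $\partial D_2$ are pairwise adjacent, so
$\partial D_2\subset D_1$. Then either $D_2$ lies in $D_1$ and has fewer than
$q$ interior vertices, or $D_2$ contains the complement of $D_1$ and has at
least $n-q-3>q$ of them. Both are impossible. By symmetry neither boundary
meets the other interior. As the interiors are connected and not equal, they
are disjoint.

The barycentric coordinates of the points of $Y$ are bounded below, and the
altitudes of an $r$-thick simplex are at least $2r$. So the first interior
vertex of a plug is the center of a ball of a fixed radius $r'$ in the
interior of its simplex. Any vertex of $\Sigma$ in that ball is interior to
the plug. Therefore the first interior vertices of distinct plugs are at least
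$r'$ apart. For the plugs in question these vertices lie in a ball of radius
$2/r$, which bounds their number.
\qed

Let $\lambda$ be as in Theorem \ref{limit}, and put
$\beta=\frac12\min(1,\lambda)$. From now on $r$ and $\delta$ are the numbers
that Proposition \ref{rooms} gives for this $\beta$. Denote by $W_n(j)$ the
mass of the spheres with $n$ vertices that have at most $j$ $r$-plugs.

\begin{proposition}\label{insert}
There is a $c_1>0$ so that for all large $n$ and all $j\ge0$,
\[ W_{n+q}(j+M)\ge\frac{c_1n}{j+M}\bigl(W_n(j)-\beta^n\bigr).\]
\end{proposition}

\proof
Let $\mathcal{A}$ be the set of spheres with $n+q$ vertices and at most $j+M$
plugs, in which the last $q$ vertices are the interior vertices of a plug. By
invariance under relabeling,
\[ \mu_{n+q}(\mathcal{A})\le\frac{(j+M)\,q!\,n!}{(n+q)!}\,W_{n+q}(j+M).\]

Let $\Sigma=(T,x)$ have $n$ vertices and at most $j$ plugs, and let $\tau$ be
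a triangle with an $r$-room $\Delta$. Choose an affine isomorphism
$\varphi:\Delta_0\rightarrow\Delta$ that takes the vertices of $\tau_0$, in a
fixed order, to those of $\tau$ in increasing order. Replace $\tau$ by
$\varphi(D_0(\xi))$, and label the new vertices $n+1,\dots,n+q$. For almost
every $\xi\in Y$ this gives a sphere $\Sigma^+$. A plug of $\Sigma^+$ whose
simplex misses $\Delta$ is a plug of $\Sigma$. By Lemma \ref{sparse} there are
at most $M$ others, so $\Sigma^+\in\mathcal{A}$.

The $3q$ new edges lie in $\Delta$, so the energy goes up by at most $3q/r^2$.
The new vertices range over a set of volume
$|\det\varphi|^q\operatorname{vol}(Y)$, which is bounded below since $\Delta$
is $r$-thick. Different pairs $(T,\tau)$ give different elements of
$\mathcal{T}_{n+q}$. By Proposition \ref{rooms} there are at least $\delta n$
choices of $\tau$, except for a set of $\Sigma$ of mass at most $\beta^n$.
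Therefore,
\[ \mu_{n+q}(\mathcal{A})\ge\frac{n!}{(n+q)!}\,c\,\delta n
\bigl(W_n(j)-\beta^n\bigr).\]
Comparing the two estimates proves the proposition.
\qed

\begin{theorem}\label{main}
For every 2-knot $K$ there are $\epsilon,c>0$ so that the following holds for
all large $n$. With $P_n$-probability at least $1-e^{-cn}$, the sphere
$\Sigma$ is the connected sum of some 2-knot and at least $\epsilon n$ copies
of $K$.
\end{theorem}

\proof
Choose $\epsilon_1>0$ so small that
\[ G=\frac{c_1}{2(M+1)\epsilon_1}\ge2\max(1,\lambda^q).\]
Put $k=\lfloor\epsilon_1n\rfloor$, and for $0\le i\le k$ let
\[ V_i=W_{n+iq}(\epsilon_1n+iM).\]
Suppose that $V_0\ge2\beta^n$. If $i<k$ and $V_i\ge2\beta^n$, then
$V_i-\beta^{n+iq}\ge V_i/2$ and
$\epsilon_1n+(i+1)M\le(M+1)\epsilon_1n$. Proposition \ref{insert} then gives
$V_{i+1}\ge GV_i$. By induction $V_k\ge G^kV_0$, and by Theorem \ref{limit},
\[ V_0\le G^{-k}Z_{n+kq}\le2^{-k}\lambda^ne^{o(n)}.\]
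If instead $V_0<2\beta^n$, then $V_0\le2^{1-n}\lambda^n$. Since
$Z_n=\lambda^ne^{o(n)}$, in either case $V_0/Z_n\le e^{-cn}$ for large $n$.

So with probability at least $1-e^{-cn}$ the sphere has more than
$\epsilon_1n$ plugs. By Lemma \ref{sparse} a greedy choice yields at least
$\epsilon_1n/M$ of them whose simplices are pairwise disjoint. Take
$\epsilon=\epsilon_1/M$.
\qed

To rule out the unknot we need to know that the rest of the sphere cannot
cancel the plugs. It is enough to find an integer invariant whose values, on
all spheres that contain the plugs, have a large common divisor. Obstructions
of this kind were used by Krebes \cite{Kr} for tangles and by Frohman and
Kania-Bartoszy\'nska \cite{FK} for 3-manifolds. The following example supplies
one.

For a 2-knot $\Sigma$, let $\col(\Sigma)$ be the number of homomorphisms from
$\pi_1(\R^4-\Sigma)$ to the symmetric group $S_3$ that send a fixed meridian
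to the transposition $(12)$. It is a positive integer, and it equals $1$ for
the unknot. The group of a connected sum is the free product of the two groups
amalgamated along a meridian, so $\col$ is multiplicative. Let $K$ be Artin's
spun trefoil \cite{A}. Its group and meridian are those of the trefoil, so
$\col(K)=3$. By Theorem \ref{main}, outside of an event of probability
$e^{-cn}$ the integer $\col(\Sigma)$ is divisible by
$3^{\lceil\epsilon n\rceil}$.

\begin{corollary}
There are $c,C>0$ so that for all large $n$,
\[ e^{-Cn}\le P_n(\Sigma\text{ is unknotted})\le e^{-cn}.\]
The upper bound also holds, with the same $c$ and for large $n$, for any other
fixed knot type. With probability at least $1-e^{-cn}$, the group
$\pi_1(\R^4-\Sigma)$ needs at least $cn$ generators.
\end{corollary}

\proof
The lower bound follows from (\ref{bounds}). For large $n$, the value of
$\col$ on a fixed knot type is not divisible by $3^{\lceil\epsilon n\rceil}$,
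which gives the upper bounds. A group with $g$ generators has at most $6^g$
homomorphisms to $S_3$, so $\col(\Sigma)\ge3^{\epsilon n}$ forces
$g\ge\epsilon n/2$.
\qed

\end{document}
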